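\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hrel}{\mathcal H}
\newcommand{\Km}{\mathcal K_m}
\newcommand{\Rm}{\mathcal R_m}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\en}{\mathsf e}
\newcommand{\On}{\Omega_{\mathrm{near}}}
\newcommand{\Of}{\Omega_{\mathrm{far}}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dr}{\,\mathrm dr}
\allowdisplaybreaks[2]

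\title{\textbf{Global Dynamics of a Multicomponent
Poisson--Nernst--Planck--Navier--Stokes System with Interspecies Drag
and without Steric Coercivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Nernst--Planck--Navier--Stokes system with
interspecies drag and a quadratic steric energy in a smooth bounded
domain of dimension at most three. Hao, Kong and Liu recently constructed
global weak solutions for two species of opposite valence, assuming that
the steric matrix is coercive on the nonnegative cone. We remove this
assumption and allow any number of species, arbitrary valences and fixed
background charges. Global weak solutions exist for all finite-energy
data and every positive semidefinite steric matrix, including zero. This
is exactly the range in which the system is parabolic at all
concentrations. Every weak solution converges to the equilibrium, which
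may be nonconstant, at an exponential rate that depends on the data only
through the ionic masses. The rate is optimal in the absence of external
potentials. We also prove weak--strong uniqueness. The main tool is a
Morawetz-type estimate for the sum of the osmotic and Maxwell stresses,
which bounds the Newtonian potential of the ionic pressure by the energy
and the dissipation.
\end{abstract}
\noindent\textbf{Keywords.} Poisson--Nernst--Planck--Navier--Stokes
System; Interspecies Drag; Global Weak Solutions; Maxwell Stress; Optimal
Decay Rate; Weak--Strong Uniqueness.

\section{Introduction}

Ions in a liquid diffuse, drift in their own electric field and are
carried by a flow that they help to drive. For dilute solutions this is
described by the Poisson--Nernst--Planck (PNP) equations coupled to the
Navier--Stokes (NS) equations. Two corrections become relevant at higher
concentrations. Short-range repulsion adds a steric term
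$\frac12c\cdot Fc$ to the free energy \cite{Horng}, and friction between
the species makes the mobility non-diagonal \cite{drag}.

For the uncorrected PNP--NS system, two-dimensional global well-posedness
was proved by Bothe, Fischer and Saal \cite{BFS} and by Constantin and
Ignatova \cite{CI}. Fischer and Saal \cite{FS} constructed
three-dimensional weak solutions, and Abdo \cite{Abdo} recently obtained
exponential convergence of classical solutions to Boltzmann states.
Steric models without drag or flow were analyzed by Hsieh \cite{Hsieh}
and by Hirvonen and J\"ungel \cite{HJ}; the latter work includes
weak--strong uniqueness. For two species with drag, but without steric
energy or flow, local classical solutions were obtained in \cite{drag}.
The same mobility describes electron--hole scattering in semiconductors,
and in that setting Chen and J\"ungel \cite{CJ07} constructed global weak
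solutions.

Two recent papers combine drag with steric effects, both for two species
of opposite valence. Hao, Kong, Lam and Liu \cite{HKLL} treat positive
definite $F$ without flow. They prove global existence and exponential
decay, and they identify the limit of the best entropy-dissipation
constant on small energy sublevels. Hao, Kong and Liu \cite{HKL} add the
solvent and weaken the hypothesis on $F$ to semidefiniteness together
with
\begin{equation}\label{eq:cone}
 r\cdot Fr\ge\alpha|r|^2\quad\text{whenever all }r_i\ge0,
 \qquad\text{for some }\alpha>0.
\end{equation}
They obtain global weak solutions and exponential decay at a rate that
depends on the initial energy. Among the problems left open in \cite{HKL}
are multicomponent electrolytes, weak--strong uniqueness, optimal decay
rates and the stability of nonconstant steady states.

In this paper we show that \eqref{eq:cone} is unnecessary. We construct
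global weak solutions for any number of species and any positive
semidefinite $F$. In the same generality we prove weak--strong uniqueness
and exponential convergence to the possibly nonconstant equilibrium, at
the rate given by the ionic and Stokes spectral gaps. To our knowledge,
the existence theorem is new already for two species with $F=0$ in a
three-dimensional flow. The sharp rate and weak--strong uniqueness are
new also under the hypotheses of \cite{HKL}.

\subsection{The model and its energetic variational structure}

We use the nondimensional variables of \cite{HKL}. The following
quantities are fixed throughout.
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
\item A smooth bounded connected domain $\Omega\subset\R^d$,
$1\le d\le3$, with outer normal $\bn$, and a viscosity $\nu>0$.
\item An integer $N\ge1$, valences $z\in\R^N$, mean concentrations
$m\in(0,\infty)^N$, and external potentials
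$\Phi\in C^\infty(\overline\Omega)^N$.
\item Friction coefficients $k_i>0$ and $k_{ij}=k_{ji}\ge0$, with
$k_{ii}=0$.
\item A symmetric positive semidefinite matrix $F\in\R^{N\times N}$.
\end{enumerate}
A bar denotes the mean over $\Omega$. We write $\NN g$ for the mean-zero
solution of $-\Delta\phi=g-\bar g$ with $\partial_{\bn}\phi=0$. The
operator $\NN:L^2\to H^2\subset L^\infty$ is symmetric, so it extends to
a bounded operator $L^1\to L^2$. Gradients of $\R^N$-valued functions are
$N\times d$ matrices, and a colon denotes their scalar product.

For concentrations $c=(c_1,\dots,c_N)$, the total concentration, charge,
electric potential and ionic pressure are
\[
 S=\sum_ic_i,\qquad \rho=z\cdot c,\qquad \phi=\NN\rho,\qquad
 P=S+\tfrac12c\cdot Fc .
\]
With $h(c)=\sum_ic_i(\log c_i-1)+\frac12c\cdot Fc$ and solvent velocity
$u$, the free and total energies are
\[
 \F(c)=\int_\Omega\Bigl(h(c)+\Phi\cdot c+\tfrac12|\nabla\phi|^2\Bigr)\dx,
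 \qquad \E(c,u)=\F(c)+\tfrac12\|u\|_2^2 .
\]
The electrochemical potentials are
\begin{equation}\label{eq:mu}
 \mu=\nabla h(c)+z\phi+\Phi,\qquad\text{that is,}\qquad
 \mu_i=\log c_i+(Fc)_i+z_i\phi+\Phi_i .
\end{equation}
Let $v_i$ be the velocity of species $i$ relative to the solvent. The
ionic dissipation density
$\sum_ik_ic_i|v_i|^2+\frac12\sum_{i,j}k_{ij}c_ic_j|v_i-v_j|^2$ leads to
the force balance
\[
 k_ic_iv_i+\sum_jk_{ij}c_ic_j(v_i-v_j)=-c_i\nabla\mu_i .
\]
To solve it, put $Q=\operatorname{diag}(c)$ and
\[
 K_{ij}(c)=\Bigl(k_i+\sum_lk_{il}c_l\Bigr)\delta_{ij}-k_{ij}\sqrt{c_ic_j},
 \qquad M(c)=Q^{1/2}K^{-1}Q^{1/2}.
\]
Since $y\cdot Ky=\sum_ik_iy_i^2+\frac12\sum_{i,j}k_{ij}
(\sqrt{c_j}\,y_i-\sqrt{c_i}\,y_j)^2$, we have
\begin{equation}\label{eq:K}
 (\min_ik_i)\,I\le K\le C(1+S)I,\qquad
 \sum_i\sqrt{c_i}\,K_{ij}=k_j\sqrt{c_j}.
\end{equation}
The relative fluxes $J_i=c_iv_i$ are the rows of $J=-M(c)\nabla\mu$. The
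system to be studied is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
 &\partial_tc_i+\nabla\cdot(c_iu+J_i)=0,\qquad J=-M(c)\nabla\mu,\qquad
   -\Delta\phi=\rho-\bar\rho,\\
 &\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\pi
   =f:=-\rho\nabla\phi-\sum_ic_i\nabla\Phi_i,\qquad \nabla\cdot u=0,\\
 &u=0,\qquad J_i\cdot\bn=0,\qquad \partial_{\bn}\phi=0
   \qquad\text{on }\partial\Omega .
\end{aligned}
\right.
\end{equation}
The system of \cite{HKL} is the case $N=2$, $z=(-1,1)$, $m_1=m_2$,
$\Phi=0$, with $(k_1,k_2,k_{12})=(1/a,1/b,1/\delta)$ in the notation used
there. Smooth fixed charges $\rho_b$ in $\Omega$ and $\sigma_b$ on
$\partial\Omega$, subject to overall neutrality, are included by taking
$\Phi=z\phi_b$, where $-\Delta\phi_b=z\cdot m+\rho_b$ and
$\partial_{\bn}\phi_b=\sigma_b$.

The main difficulty is integrability. Without \eqref{eq:cone}, the energy
bounds $c$ only in $L\log L$. In three dimensions this does not even make
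$c_iu$ integrable. For the uncorrected system one gains integrability by
expanding the dissipation, since the cross term equals
$2\|\rho-\bar\rho\|_2^2$. Drag destroys this identity: by \eqref{eq:K},
the individual forces are controlled only with the weight $(1+S)^{-1}$.

We use the total force instead. The drag terms cancel in the sum of the
force balances. What remains says that the stress tensor
$(P+\frac12|\nabla\phi|^2)I-\nabla\phi\otimes\nabla\phi$ has an
integrable divergence. We test this tensor with Morawetz's multiplier
$(x-y)/|x-y|$ \cite{Morawetz}. Because the Coulomb interaction is
repulsive, the electric contribution has the favorable sign, and we
obtain a bound for $\sup_y\int P(x)|x-y|^{-1}\dx$. Potential estimates of
this kind for the pressure of a steady compressible flow are due to
Frehse, Goj and Steinhauer \cite{FGS} and to Plotnikov and Soko\l owski
\cite{PS}. B\v rezina and Novotn\'y \cite{BN} combined them with weighted
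Sobolev inequalities, as we do.

The resulting bound is scale-critical. A second step, averaging over
scales, shows that the potential is uniformly small at short distances.
It follows that states of bounded energy and dissipation are compact in
$L^2$. This compactness takes the place of steric coercivity.

\subsection{Main results}

Let $V=H_0^1(\Omega;\R^d)\cap L^2_\sigma(\Omega)$, which is $\{0\}$ if
$d=1$, and let $\Omega_T=\Omega\times(0,T)$. Define
\[
 \Km=\{c\in L^1(\Omega)^N:\ c_i\ge0,\ \bar c=m\},\qquad
 \Rm=\Km\cap L^2(\Omega)^N\cap W^{1,1}(\Omega)^N .
\]
On $\Km$ the energy $\F$ may take the value $+\infty$. As in
\cite{HKLL,HKL}, vacuum is handled through weighted forces. For
$c\in\Rm$, let $G$ be the matrix with rows
\[
 G_i=\frac{\nabla c_i+c_i\nabla\bigl((Fc)_i+z_i\phi+\Phi_i\bigr)}{\sqrt{c_i}}
 \quad\text{on }\{c_i>0\},\qquad G_i=0\quad\text{on }\{c_i=0\},
\]
and set
\begin{equation}\label{eq:A}
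 A=K^{-1/2}G,\qquad J=-Q^{1/2}K^{-1/2}A,\qquad
 \D(c)=\int_\Omega|A|^2\dx\in[0,\infty].
\end{equation}
Where all $c_i$ are positive, $J=-M\nabla\mu$ and
$|A|^2=M\nabla\mu:\nabla\mu$.

\begin{definition}\label{def:weak}
Let $c_0\in\Km$ with $\F(c_0)<\infty$, and let
$u_0\in L^2_\sigma(\Omega)$. A pair $(c,u)$ is a \emph{global
finite-energy weak solution} of \eqref{eq:system} with these data if the
following hold.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $c\in C_{\rm w}([0,\infty);L^1(\Omega)^N)$ and
$u\in C_{\rm w}([0,\infty);L^2_\sigma)\cap L^2(0,\infty;V)$, with
$(c,u)(0)=(c_0,u_0)$ and $c(t)\in\Rm$ for almost every $t$.
\item For $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{eq:energy}
 \E(c(t),u(t))+\int_s^t\bigl(\D(c)+\nu\|\nabla u\|_2^2\bigr)\dr
 \le\E(c(s),u(s)).
\end{equation}
\item For every $T>0$, the fields $c\otimes u$ and $J$ are integrable on
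$\Omega_T$, and for all $\eta\in C^1(\overline{\Omega_T})^N$,
\begin{equation}\label{eq:weakions}
 (c(T),\eta(T))-(c_0,\eta(0))
 =\int_{\Omega_T}\bigl(c\cdot\partial_t\eta+(c\otimes u+J):\nabla\eta\bigr)\dx\dt .
\end{equation}
Moreover $\partial_tu\in L^{4/3}(0,T;V')$, and for almost every $t$ and
all $v\in V$,
\begin{equation}\label{eq:weakns}
 \langle\partial_tu,v\rangle=(u\otimes u-\nu\nabla u,\nabla v)+(f,v).
\end{equation}
\end{enumerate}
\end{definition}

Our first result is existence for all data of finite energy.

\begin{theorem}\label{thm:weak}
Assume {\rm(A1)--(A4)}. For every $c_0\in\Km$ with $\F(c_0)<\infty$ and
every $u_0\in L^2_\sigma(\Omega)$, system \eqref{eq:system} has a global
finite-energy weak solution. Every such solution satisfies
$c(t)\in L^3\cap W^{1,6/5}$ for almost every $t$ and, for all $T>0$,
\[
 \phi,\ (1-\Delta_N)^{-1}P\in L^2(0,T;L^\infty),\qquad
 c\otimes u,\ J\in L^{4/3}(0,T;L^1),\qquad f\in L^{4/3}(0,T;V'),
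\]
where $\Delta_N$ is the Neumann Laplacian. The data are attained
strongly:
\[
 \|c(t)-c_0\|_1+\|F^{1/2}(c(t)-c_0)\|_2
 +\|\nabla(\phi(t)-\phi(0))\|_2+\|u(t)-u_0\|_2\to0
 \quad\text{as }t\downarrow0 .
\]
\end{theorem}

\begin{remark}
Semidefiniteness of $F$ is necessary for parabolicity on the whole
positive cone. Write $H(c)=D^2h(c)=Q^{-1}+F$. The ionic diffusion matrix
$MH$ is similar to $M^{1/2}HM^{1/2}$. If $F$ has a negative eigenvalue,
then so has $MH$ once all concentrations are large.

In the setting of \cite{HKL}, our $|A|^2$ equals the quantity
$|\mathbf A_n|^2+|\mathbf A_p|^2+|\mathbf B|^2$ used there, and the
fluxes agree. The solutions constructed there therefore satisfy
Definition~\ref{def:weak}, and the next two theorems apply to them. For
the converse comparison, see Remark~\ref{rem:cone}.
\end{remark}

The second result concerns the long-time behavior. We shall see that $\F$
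has a unique minimizer $c_*$ on $\Km$, and that $c_*$ is smooth and
positive. Put $M_*=M(c_*)$, $H_*=H(c_*)$ and
$\Hrel(c,u)=\E(c,u)-\E(c_*,0)$. For $p\in L^2(\Omega)^N$ with $\bar p=0$,
let $\eta_p$ be the mean-zero solution of
$-\nabla\cdot(M_*\nabla\eta_p)=p$, $\partial_{\bn}\eta_p=0$. The spectral
gap of the linearized ionic system is
\begin{equation}\label{eq:gap}
 \lambda_*=\inf_{p\ne0}\frac{\QQ(p)}{(M_*\nabla\eta_p,\nabla\eta_p)}>0,
 \qquad \QQ(p)=(H_*p,p)+\|\nabla\NN(z\cdot p)\|_2^2 .
\end{equation}
If $\Phi=0$, then $c_*=m$. Expanding $p$ in Neumann eigenfunctions shows
that $\lambda_*$ is then the least eigenvalue of
$M_*(\lambda_1H_*+z\otimes z)$, where $\lambda_1$ is the first positive
Neumann eigenvalue. For two species, $2\lambda_*$ is the constant found
in \cite{HKLL}. Let $\lambda_{\rm St}$ be the first Stokes eigenvalue,
with $\lambda_{\rm St}=\infty$ if $d=1$, and set
\[
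 \kappa=\min\{\lambda_*,\nu\lambda_{\rm St}\}.
\]

\begin{theorem}\label{thm:decay}
Assume {\rm(A1)--(A4)}. For every $R>0$ there is $C_R$ such that every
global finite-energy weak solution with $\Hrel(c_0,u_0)\le R$ satisfies
\begin{equation}\label{eq:decay}
 \Hrel(c(t),u(t))\le C_R\,\Hrel(c_0,u_0)\,e^{-2\kappa t},\qquad t\ge0 .
\end{equation}
The left-hand side controls
$\|c-c_*\|_1^2+\|F^{1/2}(c-c_*)\|_2^2+\|\nabla(\phi-\phi_*)\|_2^2+\|u\|_2^2$.

If $\Phi=0$, the rate is optimal. There are smooth data of arbitrarily
small positive relative energy for which every weak solution satisfies
$\Hrel(c(t),u(t))\ge C^{-1}\Hrel(c_0,u_0)e^{-2\kappa t}$ for all $t\ge0$.
\end{theorem}

The third result is weak--strong uniqueness. By a \emph{strong solution}
on $[0,T]$ we mean a pair
$(\tilde c,\tilde u)\in C^1(\overline{\Omega_T})$ with
$\min_{i,x,t}\tilde c_i>0$, $\tilde c(t)\in\Km$ and $\tilde u(t)\in V$,
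which satisfies \eqref{eq:weakions} and \eqref{eq:weakns} on $[0,T]$. The
relative energy is
\begin{equation}\label{eq:rel}
\begin{gathered}
 \Hrel(c,u\,|\,\tilde c,\tilde u)=\int_\Omega E\dx+\tfrac12\|u-\tilde u\|_2^2,\\
 E=h(c)-h(\tilde c)-\nabla h(\tilde c)\cdot(c-\tilde c)
   +\tfrac12|\nabla(\phi-\tilde\phi)|^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:wsu}
Assume {\rm(A1)--(A4)}. Let $(c,u)$ be a global finite-energy weak
solution and $(\tilde c,\tilde u)$ a strong solution on $[0,T]$. Then
\[
 \Hrel(c,u\,|\,\tilde c,\tilde u)(t)\le C\,\Hrel(c,u\,|\,\tilde c,\tilde u)(0),
 \qquad0\le t\le T,
\]
where $C$ depends on $T$, the strong solution and an upper bound for
$\E(c_0,u_0)$. In particular, solutions with the same data coincide on
$[0,T]$.
\end{theorem}

Section~\ref{sec:prelim} contains the potential estimate and its
consequences for compactness. Theorems~\ref{thm:weak}, \ref{thm:decay}
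and \ref{thm:wsu} are proved in Sections~\ref{sec:exist},
\ref{sec:decay} and \ref{sec:wsu}. Section~\ref{sec:concl} lists some
remaining questions. Constants $C$ depend only on the quantities in
(A1)--(A4) unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

The terms of $\F$ are convex, and $\F$ is bounded below on all
nonnegative $c$. It is weakly lower semicontinuous in $L^1$ and
continuous in $L^2$. If $c\in\Km$ and $\F(c)\le R$, then
\begin{equation}\label{eq:basic}
 \int_\Omega\bigl(S\log(1+S)+P+|\nabla\phi|^2\bigr)\dx\le C_R .
\end{equation}
We begin with the pointwise information contained in the dissipation.

\begin{lemma}\label{lem:pointwise}
Let $c\in\Rm$ with $\D(c)<\infty$. Then $P\in W^{1,4/3}(\Omega)$,
$Y:=\sqrt{1+P}\in H^1(\Omega)$, and almost everywhere
\begin{gather}
 |J|\le C\sqrt S\,|A|,\qquad
 |\nabla c|\le C(1+S)\bigl(1+|A|+|\nabla\phi|\bigr),\label{eq:grad}\\
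 \sum_ik_iJ_i=f-\nabla P,\qquad
 |\nabla Y|\le C\bigl(|A|+\sqrt S\,(1+|\nabla\phi|)\bigr).\label{eq:total}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $|J|\le C\sqrt S|A|$ and $|G|^2\le C(1+S)|A|^2$. We have
$\nabla c:F\nabla c\ge0$, and $\nabla c_i=0$ almost everywhere on
$\{c_i=0\}$. Hence
\[
 \sum_{i:\,c_i>0}\frac{|\nabla c_i|^2}{c_i}
 \le\sum_{i:\,c_i>0}\frac{|\nabla c_i+c_i\nabla(Fc)_i|^2}{c_i}
 \le2|G|^2+CS(1+|\nabla\phi|^2).
\]
Multiplying by $S$ gives \eqref{eq:grad}.

The identity in \eqref{eq:K} gives $\sum_ik_iJ_i=-\sum_i\sqrt{c_i}\,G_i$.
The functions $c$, $P$ and $Y$ are absolutely continuous on almost every
line parallel to an axis. The chain rule on these lines shows that
$\sum_i\sqrt{c_i}\,G_i=\nabla P-f$, and \eqref{eq:total} follows for the
pointwise derivatives. Since $S\in L^2$ and $\nabla\phi\in L^6$, these
derivatives satisfy $\nabla P\in L^{4/3}$ and $\nabla Y\in L^2$. They are
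therefore weak derivatives, and the stated regularity follows.
\end{proof}

To treat all dimensions together, we regard functions on $\Omega$ as
functions on the Lipschitz domain
$\widehat\Omega=\Omega\times(0,1)^{3-d}\subset\R^3$ that do not depend on
the added variables. We use the Kato norm (see \cite{AS})
\[
 [g]=\sup_{y\in\widehat\Omega}\int_{\widehat\Omega}\frac{|g(x)|}{|x-y|}\dx,
 \qquad C^{-1}\|g\|_1\le[g]\le C\|g\|_2 .
\]
The Neumann heat kernel $p_t$ of a bounded connected Lipschitz domain in
$\R^3$ satisfies
\[
 C^{-1}\min\{t,1\}^{-3/2}e^{-C|x-y|^2/t}\le p_t(x,y)
 \le C\min\{t,1\}^{-3/2}e^{-|x-y|^2/(Ct)};
\]
see \cite[Chapter~3]{GS}. Integrating against $e^{-t}\dt$, we see that
the kernel of $(1-\Delta_N)^{-1}$ on $\widehat\Omega$ is comparable to
$|x-y|^{-1}$. Thus
\begin{equation}\label{eq:green}
 C^{-1}[g]\le\|(1-\Delta_N)^{-1}|g|\|_\infty\le C[g].
\end{equation}
The first inequality of the next lemma is the classical form bound for
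Kato potentials.

\begin{lemma}\label{lem:kato}
For $g\in L^2(\Omega)$ and $\varphi\in H^1(\Omega)$,
\begin{equation}\label{eq:form}
 \int_\Omega|g|\varphi^2\dx\le C[g]\,\|\varphi\|_{H^1}^2 .
\end{equation}
Moreover, $\|\NN g\|_\infty\le C[g]$ and $[\,|\nabla\NN g|^2]\le C[g]^2$.
\end{lemma}

\begin{proof}
Let $U=(1-\Delta_N)^{-1}|g|+\varepsilon$, and let $\varphi$ be smooth.
Testing $(1-\Delta)U\ge|g|$ with $\varphi^2/U$ gives
\[
 \int_\Omega\frac{|g|\varphi^2}{U}\dx
 \le\int_\Omega\Bigl(\varphi^2+\frac{2\varphi}{U}\nabla\varphi\cdot\nabla U
 -\frac{\varphi^2}{U^2}|\nabla U|^2\Bigr)\dx\le\|\varphi\|_{H^1}^2 .
\]
Since $U\le C[g]+\varepsilon$, we obtain \eqref{eq:form} by density.

Now let $\psi=\NN g$. Then $[\psi]\le C\|\psi\|_2\le C\|g\|_1$ and
$\psi=(1-\Delta_N)^{-1}(g-\bar g+\psi)$, so $\|\psi\|_\infty\le C[g]$.
The function $\psi^2$ lies in the domain of $\Delta_N$, and
\[
 |\nabla\psi|^2=\psi(g-\bar g)+\tfrac12\psi^2-(1-\Delta_N)\tfrac12\psi^2 .
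\]
Apply $(1-\Delta_N)^{-1}$, discard the nonpositive term $-\frac12\psi^2$
that results, and use both sides of \eqref{eq:green}.
\end{proof}

The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:morawetz}
Let $c\in\Rm$ with $\D(c)<\infty$, and put
$\en=1+P+\frac12|\nabla\phi|^2$. For $y\in\widehat\Omega$ and $0<r\le1$,
write $B_r=B_r(y)\cap\widehat\Omega$. Then
\begin{equation}\label{eq:local}
 \int_{B_r}\frac{1+P}{|x-y|}\dx\le\frac Cr\int_{B_{2r}}\en\dx
 +C\,\D(c)^{1/2}\Bigl(\int_{B_{2r}}S\dx\Bigr)^{1/2}.
\end{equation}
In particular, if $\F(c)\le R$, then
\begin{equation}\label{eq:kato}
 [1+P]\le C_R\bigl(1+\D(c)^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Consider the $3\times3$ tensor
$\Sigma=\en I-\nabla\phi\otimes\nabla\phi$ on $\widehat\Omega$. It
belongs to $W^{1,4/3}$ by Lemma~\ref{lem:pointwise} and $\phi\in H^2$. By
\eqref{eq:total},
\[
 \nabla\cdot\Sigma=\nabla P+(\rho-\bar\rho)\nabla\phi
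 =-\sum_ik_iJ_i-\sum_ic_i\nabla\Phi_i-\bar\rho\,\nabla\phi ,
\]
and so $|\nabla\cdot\Sigma|\le C(\sqrt S|A|+\en)$. On
$\partial\widehat\Omega$ we have $\partial_{\bn}\phi=0$, hence
$\Sigma\bn=\en\bn$.

Fix a smooth vector field $X_\partial$ with $X_\partial\cdot\bn\ge1$
almost everywhere on $\partial\widehat\Omega$. Let $0\le\zeta\le1$ be a
cutoff that equals one on $B_r(y)$, is supported in $B_{2r}(y)$ and
satisfies $|\nabla\zeta|\le C/r$. Put
\[
 \varrho=(|x-y|^2+\varepsilon^2)^{1/2},\qquad
 X_\varepsilon=\frac{x-y}{\varrho},\qquad
 X=\zeta\,(X_\varepsilon-X_\partial).
\]
Since $|X_\varepsilon|\le1$, the field $X$ is bounded uniformly and
$X\cdot\bn\le0$ on the boundary. The divergence theorem gives
\[
 \int_{\widehat\Omega}\Sigma:\nabla X\dx
 =\int_{\partial\widehat\Omega}\en\,X\cdot\bn
  -\int_{\widehat\Omega}X\cdot(\nabla\cdot\Sigma)\dx
 \le C\int_{B_{2r}}\bigl(\sqrt S|A|+\en\bigr)\dx .
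\]
We have $\nabla X_\varepsilon=(I-X_\varepsilon\otimes X_\varepsilon)/\varrho$,
so $\nabla\cdot X_\varepsilon\ge2/\varrho$ and
$\nabla X_\varepsilon\le I/\varrho$. Consequently
\[
 \Sigma:\nabla X_\varepsilon
 \ge\frac{2\en-|\nabla\phi|^2}{\varrho}=\frac{2(1+P)}{\varrho}.
\]
The remainder $\Sigma:(\nabla X-\zeta\nabla X_\varepsilon)$ is supported
in $B_{2r}$ and bounded by $C\en/r$. Letting $\varepsilon\to0$ proves
\eqref{eq:local}. The case $r=1$ and \eqref{eq:basic} give
\eqref{eq:kato}.
\end{proof}

This estimate controls all terms in the weak formulation.

\begin{lemma}\label{lem:flux}
Let $c\in\Rm$ and $u\in V$ satisfy $\E(c,u)\le R$ and
$Z:=1+\D(c)+\nu\|\nabla u\|_2^2<\infty$. Then $(f,v)=\sum_ik_i(J_i,v)$
for all $v\in V$, and
\[
 \|c\otimes u\|_1+\|J\|_1+\|f\|_{V'}+\|u\otimes u\|_2+\|\nabla u\|_2
 \le C_RZ^{3/4}.
\]
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq:total}, since $P\in W^{1,4/3}$ and
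$V\subset L^4$. By \eqref{eq:form} and \eqref{eq:kato},
$\|\sqrt S\,v\|_2\le C_RZ^{1/4}\|\nabla v\|_2$ for $v\in V$. It remains
to observe that
\[
 \|c\otimes u\|_1\le C\|\sqrt S\,u\|_2,\qquad
 \|J\|_1\le C\|A\|_2,\qquad
 |(J_i,v)|\le C\|A\|_2\|\sqrt S\,v\|_2,
\]
and $\|u\|_4^2\le C\|u\|_2^{1/2}\|\nabla u\|_2^{3/2}$.
\end{proof}

We next pass from the critical bound \eqref{eq:kato} to compactness.

\begin{lemma}\label{lem:compact}
If $c\in\Rm$, $\F(c)\le R$ and $\D(c)\le\Lambda$, then
\[
 \|1+P\|_3+\|c\|_{W^{1,6/5}}\le C_{R,\Lambda}.
\]
The set of such states is relatively compact in $L^2(\Omega)^N$, and its
closure lies in $\Rm\cap L^3\cap W^{1,6/5}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$ and $\Lambda$.

\emph{Step 1. Smallness at short distances.}
By \eqref{eq:kato} and Lemma~\ref{lem:kato}, $[\en]\le C$. In particular
$\int_{B_{2r}}S\dx\le Cr$. Fubini's theorem gives
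\[
 \int_0^\infty\Bigl(\frac1r\int_{B_{2r}}\en\dx\Bigr)\frac{\mathrm dr}{r}
 =2\int_{\widehat\Omega}\frac{\en}{|x-y|}\dx\le C .
\]
Let $0<r_0<1$. Averaging \eqref{eq:local} over $r\in(r_0,\sqrt{r_0})$
with respect to $\mathrm dr/r$, we obtain, uniformly in $y$,
\[
 \int_{B_{r_0}}\frac{S}{|x-y|}\dx\le\frac{C}{|\log r_0|}+Cr_0^{1/4}.
\]
By \eqref{eq:basic}, it follows that for $L>1$
\[
 [S\mathbf 1_{\{S>L\}}]\le\frac{C}{|\log r_0|}+Cr_0^{1/4}+\frac{C}{r_0\log L}.
\]
Hence $[S\mathbf 1_{\{S>L\}}]\to0$ as $L\to\infty$, uniformly in $c$.

\emph{Step 2. Absorption.}
By \eqref{eq:total}, \eqref{eq:form} and $\|\phi\|_{H^2}\le C\|S\|_2$,
\[
 \|Y\|_{H^1}^2\le C+C\int_\Omega S|\nabla\phi|^2\dx
 \le C+C[S]\,\|\phi\|_{H^2}^2\le C(1+\|S\|_2^2).
\]
On the other hand $S\le Y^2$, so \eqref{eq:form} also gives
\[
 \|S\|_2^2\le L\|S\|_1+C[S\mathbf 1_{\{S>L\}}]\,\|Y\|_{H^1}^2 .
\]
Both $\|S\|_2$ and $\|Y\|_{H^1}$ are finite. For large $L$, Step~1 allows
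us to absorb the last term, and we get $\|Y\|_{H^1}\le C$. Thus
$\|1+P\|_3\le C$, and \eqref{eq:grad} gives $\|\nabla c\|_{6/5}\le C$.
Bounded sets of $W^{1,6/5}\cap L^3$ are relatively compact in $L^2$, and
both spaces are reflexive.
\end{proof}

The last lemma of this section identifies limits of the fluxes.

\begin{lemma}\label{lem:closure}
Let $c_n,c$ be measurable on $\Omega_T$. Suppose that, for almost every
$t$, we have $c_n(t),c(t)\in\Rm$, $\F(c_n(t))\le R$ and $c_n(t)\to c(t)$
in $L^2$. Suppose also that $\sup_n\int_0^T\D(c_n)\dt<\infty$. Then
$J(c_n)\rightharpoonup J(c)$ in $L^1(\Omega_T)$, and
\[
 \int_{t_1}^{t_2}\D(c)\dt\le\liminf_{n\to\infty}\int_{t_1}^{t_2}\D(c_n)\dt,
 \qquad0\le t_1<t_2\le T .
\]
\end{lemma}

\begin{proof}
By dominated convergence in time, $c_n\to c$ in $L^1(\Omega_T)$ and
$\nabla\phi_n\to\nabla\phi$ in $L^2(\Omega_T)$. It suffices to consider a
subsequence along which $c_n\to c$ almost everywhere and
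$A_n\rightharpoonup A'$ in $L^2(\Omega_T)$.

Let $\theta\in C_c^\infty(\R^N)$, and let
$\Theta\in C_c^\infty(\R^N;\R^N)$ be the identity near the support of
$\theta$. By \eqref{eq:grad}, $\nabla\Theta(c_n)$ is bounded in
$L^2(\Omega_T)$, so it converges weakly to $\nabla\Theta(c)$. Multiply
the identity
\[
 (I+Q_nF)\nabla c_n+Q_n(z\otimes\nabla\phi_n+\nabla\Phi)
 =Q_n^{1/2}K_n^{1/2}A_n
\]
by $\theta(c_n)$. We may then replace $\nabla c_n$ by
$\nabla\Theta(c_n)$, and all coefficients are bounded and converge almost
everywhere. Passing to the limit and varying $\theta$, we find
$Q^{1/2}G=Q^{1/2}K^{1/2}A'$.

Let $\Pi(x,t)$ be the coordinate projection onto the indices with
$c_i(x,t)>0$. It commutes with $K$, and $G=\Pi G$. Therefore $A=\Pi A'$.
This gives $|A|\le|A'|$, and with it the lower semicontinuity. It also
gives $J(c)=-Q^{1/2}K^{-1/2}A'$. Finally,
$Q_n^{1/2}K_n^{-1/2}\to Q^{1/2}K^{-1/2}$ strongly in $L^2(\Omega_T)$,
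because $K^{-1/2}$ is a bounded continuous function of $c$. The weak
convergence of the fluxes follows.
\end{proof}

\section{Global finite-energy weak solutions}\label{sec:exist}

We discretize implicitly in time and use $\mu$ as the unknown, following
the entropy-variable method of \cite{CJ07,Jungel}. As in \cite{HKL}, the
ionic and momentum equations are solved together, so that the coupling
terms cancel in the energy balance. In our scheme $\mu$ is a polynomial,
and no regularizing term is needed.

By convexity, if $c$ is continuous and positive on $\overline\Omega$ and
$\mu$ is given by \eqref{eq:mu}, then
\begin{equation}\label{eq:subgrad}
 (c-b,\mu)\ge\F(c)-\F(b)\qquad
 \text{for all nonnegative }b\in L^\infty(\Omega)^N .
\end{equation}
No mass constraint is imposed here or in the next lemma.

\begin{lemma}\label{lem:reconstruct}
For each $\mu\in C^\infty(\overline\Omega)^N$ there is a unique smooth
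positive $c=c[\mu]$ satisfying \eqref{eq:mu} with $\phi=\NN(z\cdot c)$.
The map $\mu\mapsto c[\mu]$ is continuous for the uniform norm.
\end{lemma}

\begin{proof}
The function $h$ is superlinear on $[0,\infty)^N$, has a positive
definite Hessian in the interior, and has infinite slope at the boundary.
Hence $\nabla h:(0,\infty)^N\to\R^N$ is a diffeomorphism. Put
\[
 \beta(x,r)=z\cdot(\nabla h)^{-1}\bigl(\mu(x)-\Phi(x)-zr\bigr).
\]
This function is smooth and nonincreasing in $r$. We must solve
$\phi=\NN\beta(\cdot,\phi)$. Testing the difference of two solutions with
itself gives uniqueness.

For existence we apply Schaefer's theorem in $C(\overline\Omega)$. Let
$\phi=\theta\NN\beta(\cdot,\phi)$ with $0\le\theta\le1$. Testing with
$\phi$ gives
\[
 \|\nabla\phi\|_2^2
 +\theta\int_\Omega|\beta(\cdot,0)-\beta(\cdot,\phi)|\,|\phi|\dx
 =\theta\int_\Omega\beta(\cdot,0)\phi\dx .
\]
Thus $\|\phi\|_{H^1}$ and $\theta\|\beta(\cdot,\phi)\|_1$ are bounded in
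terms of $\|\mu\|_\infty$. By monotonicity, $-\Delta\phi\le C_0$ on
$\{\phi>0\}$, with $C_0>0$ depending only on $\|\mu\|_\infty$. The
nonnegative function $U=(1-\Delta_N)^{-1}(C_0+\phi_+)$ is uniformly
bounded, and $(1-\Delta)(\phi-U)\le0$ on $\{\phi>U\}$. Testing with
$(\phi-U)_+$ yields $\phi\le U$. The same argument bounds $-\phi$.

So a fixed point exists, and it is smooth by elliptic regularity. The
bounds depend only on $\|\mu\|_\infty$. Compactness of $\NN$ on
$C(\overline\Omega)$ and uniqueness then give continuity.
\end{proof}

\subsection{An implicit scheme with polynomial potentials}

Let $\mathbb P_n$ be the space of $\R^N$-valued polynomials of degree at
most $n$. Let $V_n$ be increasing finite-dimensional spaces of smooth,
compactly supported, solenoidal fields whose union is dense in $V$. Put
$\tau=1/n$. Given $(c^{j-1},u^{j-1})$, we seek
$(\mu^j,u^j)\in\mathbb P_n\times V_n$ such that, with $c^j=c[\mu^j]$ and
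$J^j=-M(c^j)\nabla\mu^j$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
 (c^j-c^{j-1},\eta)&=\tau\,(c^j\otimes u^j+J^j,\nabla\eta),
   &&\eta\in\mathbb P_n,\\
 (u^j-u^{j-1},v)&=\tau\,(u^j\otimes u^j-\nu\nabla u^j,\nabla v)
   +\tau\sum_ik_i(J_i^j,v),&&v\in V_n .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:step}
Let $c^{j-1}\in\Km$ be smooth and positive on $\overline\Omega$, and let
$u^{j-1}\in V_n$. Then \eqref{eq:scheme} has a solution. It satisfies
$c^j\in\Km$ and
\begin{equation}\label{eq:discrete}
 \E(c^j,u^j)+\tau\D(c^j)+\tau\nu\|\nabla u^j\|_2^2\le\E(c^{j-1},u^{j-1}).
\end{equation}
Moreover, there is a constant vector $\mu_*$ such that
$c_*:=c[\mu_*]\in\Km$.
\end{lemma}

\begin{proof}
Subtracting the right-hand sides of \eqref{eq:scheme} from the left-hand
sides defines a continuous map from $\mathbb P_n\times V_n$ to its dual.
Pair its value at $(\mu,u)$ with $(\mu,u)$. The convection term vanishes.
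The coupling terms cancel, since \eqref{eq:K} gives
$\sum_ik_iJ_i=-\sum_ic_i\nabla\mu_i$. The result is
\begin{equation}\label{eq:pair}
 (c-c^{j-1},\mu)+(u-u^{j-1},u)+\tau\D(c)+\tau\nu\|\nabla u\|_2^2 .
\end{equation}
Let $\delta=\min_{i,x}c_i^{j-1}>0$. We apply \eqref{eq:subgrad} with
$b_i=c_i^{j-1}+\delta\operatorname{sign}\mu_i$. Since $\F$ is bounded
below,
\[
 (c-c^{j-1},\mu)\ge\delta\sum_i\|\mu_i\|_1-C(c^{j-1}).
\]
Hence \eqref{eq:pair} is positive on a large sphere, and Brouwer's
theorem gives a zero of the map. Constant test functions show that
$c^j\in\Km$. At the zero, \eqref{eq:pair} vanishes, and
\eqref{eq:subgrad} with $b=c^{j-1}$ gives \eqref{eq:discrete}.

The same argument on the space $\mathbb P_0$, with $c^{j-1}=m$ and no
velocity, produces $\mu_*$.
\end{proof}

Because $\mu_*$ is constant, expanding the energy around $c_*$ gives
\begin{equation}\label{eq:Hstar}
 \E(c,u)-\E(c_*,0)=\Hrel(c,u\,|\,c_*,0)\qquad\text{for }c\in\Km .
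\end{equation}
In particular, $c_*$ is the unique minimizer of $\F$ on $\Km$.

We start the scheme from $c^0=e^{\Delta_N/n}c_0$, which is smooth and
positive, and from the $L^2$ projection $u^0$ of $u_0$ onto $V_n$. The
heat semigroup does not increase $\int h(c)\dx$, by Jensen's inequality,
nor does it increase $\|\nabla\phi\|_2$. Hence
\begin{equation}\label{eq:initial}
 \limsup_{n\to\infty}\E(c^0,u^0)\le\E(c_0,u_0).
\end{equation}
Define $(c_n,u_n)(t)=(c^j,u^j)$ with $j=\lceil t/\tau\rceil$, and put
$Z_n=1+\D(c_n)+\nu\|\nabla u_n\|_2^2$. By \eqref{eq:discrete}, there is
$R$ such that
\begin{equation}\label{eq:uniform}
 \E(c_n(t),u_n(t))\le R\quad\text{for all }t\ge0,\qquad
 \int_0^\infty(Z_n-1)\dt\le C_R .
\end{equation}

\subsection{Compactness and the limiting equations}

Space-time estimates for $\nabla c_n$ are not needed. We use compactness
at fixed times and convergence in measure, in the manner of Rossi and
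Savar\'e \cite{RS}.

\begin{lemma}\label{lem:limit}
There are a subsequence and a pair $(c,u)$ satisfying
Definition~\ref{def:weak}{\rm(i)} such that
\begin{enumerate}[label={\rm(\alph*)},itemsep=1pt]
\item $c_n(t)\rightharpoonup c(t)$ in $L^1$ and
$u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t\ge0$;
\item $c_n(t)\to c(t)$ and $u_n(t)\to u(t)$ in $L^2$ for almost every
$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a polynomial $\eta$ and $v\in\bigcup_lV_l$. For large $n$, summing
\eqref{eq:scheme} gives, with $t_n=\tau\lceil t/\tau\rceil$,
\begin{equation}\label{eq:summed}
\begin{aligned}
 (c_n(t)-c_n(0),\eta)&=\int_0^{t_n}(c_n\otimes u_n+J_n,\nabla\eta)\dr,\\
 (u_n(t)-u_n(0),v)&=\int_0^{t_n}\Bigl((u_n\otimes u_n-\nu\nabla u_n,\nabla v)
 +\sum_ik_i(J_{n,i},v)\Bigr)\dr .
\end{aligned}
\end{equation}
Here $J_n=J(c_n)$. By Lemma~\ref{lem:flux} and \eqref{eq:uniform}, the
integrands are bounded in $L^{4/3}(0,T)$ for each $T$. The
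Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along
which all the left-hand sides converge, locally uniformly in $t$, to
continuous functions. By \eqref{eq:basic}, the functions $c_n(t)$ lie in
a fixed weakly compact subset of $L^1$, and $u_n(t)$ is bounded in $L^2$.
This proves (a), the weak continuity of $(c,u)$ and the initial
condition. Also $u_n\rightharpoonup u$ in $L^2(0,\infty;V)$.

By Fatou's lemma, $\liminf_nZ_n(t)<\infty$ for almost every $t$. For such
$t$, Lemma~\ref{lem:compact} gives $c(t)\in\Rm$. Set
\[
 \delta_n(t)=\min\{1,\ \|c_n(t)-c(t)\|_2+\|u_n(t)-u(t)\|_2\}.
\]
Fix $\Lambda$ and $t>0$. The pairs $(c_n(t),u_n(t))$ with
$Z_n(t)\le\Lambda$ form a relatively compact set in $L^2$, by
Lemma~\ref{lem:compact} and Rellich's theorem. In view of (a),
$\delta_n(t)\mathbf 1_{\{Z_n(t)\le\Lambda\}}\to0$. Dominated convergence
and Chebyshev's inequality now give
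\[
 \limsup_{n\to\infty}\int_0^T\delta_n\dt\le\frac{T+C_R}{\Lambda}.
\]
Letting $\Lambda\to\infty$ and extracting a further subsequence proves
(b).
\end{proof}

\subsection{The energy inequality and the initial data}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $(c,u)$ be given by Lemma~\ref{lem:limit}.

\emph{Step 1. The energy inequality.}
Let $0\le s<s'<t$. For large $n$, \eqref{eq:discrete} gives
\[
 \E(c_n(t),u_n(t))+\int_{s'}^t\bigl(\D(c_n)+\nu\|\nabla u_n\|_2^2\bigr)\dr
 \le\E(c_n(s),u_n(s)).
\]
The left-hand side is lower semicontinuous, by Lemma~\ref{lem:limit}(a)
and Lemma~\ref{lem:closure}. The right-hand side converges for almost
every $s$ by Lemma~\ref{lem:limit}(b). At $s=0$ we use
\eqref{eq:initial}. Letting $n\to\infty$ and then $s'\downarrow s$ proves
\eqref{eq:energy}.

\emph{Step 2. The equations.}
For almost every $t$, the products $c_n\otimes u_n$ and $u_n\otimes u_n$
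converge in $L^1(\Omega)$. Their $L^1(\Omega)$ norms are bounded in
$L^{4/3}(0,T)$, so they converge in $L^1(\Omega_T)$. The fluxes converge
weakly by Lemma~\ref{lem:closure}. We can therefore pass to the limit in
\eqref{eq:summed}.

The first identity and the product rule give \eqref{eq:weakions} for
polynomials in $(x,t)$, and these are dense in
$C^1(\overline{\Omega_T})$. By Step~1 and Lemma~\ref{lem:flux}, the
integrand of the second identity equals the right-hand side of
\eqref{eq:weakns} and defines an element of $L^{4/3}(0,T;V')$. Density of
$\bigcup_lV_l$ in $V$ gives \eqref{eq:weakns}.

\emph{Step 3. Properties of all weak solutions.}
The stated bounds follow from \eqref{eq:energy}, \eqref{eq:green} and
Lemmas~\ref{lem:kato}--\ref{lem:compact}. For the initial data we use
midpoint convexity, as in \cite{HKL}. Since $(r\log r)''=1/r$,
\begin{multline*}
 \frac{\E(c,u)+\E(c_0,u_0)}2-\E\Bigl(\frac{c+c_0}2,\frac{u+u_0}2\Bigr)\\
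 \ge\frac18\Bigl(\sum_i\int_\Omega\frac{(c_i-c_{0,i})^2}{c_i+c_{0,i}}\dx
 +\|F^{1/2}(c-c_0)\|_2^2+\|\nabla(\phi-\phi(0))\|_2^2+\|u-u_0\|_2^2\Bigr).
\end{multline*}
As $t\downarrow0$, the upper limit of the left-hand side is at most zero,
by \eqref{eq:energy}, weak continuity and lower semicontinuity. By the
Cauchy--Schwarz inequality, the first term on the right controls
$\|c-c_0\|_1^2$.
\end{proof}

\begin{remark}\label{rem:cone}
If \eqref{eq:cone} holds, the argument of \cite[Lemma~2.8]{HKL} recovers
the integrability found there, for every $N$. Indeed, $1+P$ is then
comparable to $(1+S)^2$, so $c\in L^\infty(0,T;L^2)$ and
$\nabla\phi\in L^\infty(0,T;L^6)$. By \eqref{eq:total},
\[
 |\nabla(1+P)^{3/4}|\le C\bigl(|A|+\sqrt S(1+|\nabla\phi|)\bigr)\in L^2(\Omega_T).
\]
Since $\|1+P\|_2^2\le\|1+P\|_1^{1/2}\|(1+P)^{3/4}\|_4^2$, we obtain
$c\in L^4(\Omega_T)$. Hence $\nabla c\in L^{4/3}(\Omega_T)$ and
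$f\in L^2(\Omega_T)$.
\end{remark}

\section{Exponential decay at the optimal rate}\label{sec:decay}

\subsection{Linearization around a positive state}

A weak solution need not be uniformly close to a smooth one. We linearize
where the two are close, and elsewhere we use the lower bound on the
relative energy density. Cutoffs serve a related purpose in
\cite{Fischer,CJ19}.

Let $\tilde c\in\Km\cap C^1(\overline\Omega)^N$ satisfy
$\tilde c_i\ge4\delta$ and $\|\tilde c\|_{C^1}\le1/\delta$ for some
$\delta>0$. A tilde marks quantities computed from $\tilde c$. Fix
$\chi\in C_c^\infty(\R^N;[0,1])$ with $\chi(q)=1$ for $|q|\le\delta$ and
$\chi(q)=0$ for $|q|\ge2\delta$. For $c\in\Km$, let $E$ be as in
\eqref{eq:rel} and put
\[
 q=c-\tilde c,\qquad\psi=\phi-\tilde\phi,\qquad\hat q=\chi(q)q,\qquad
 \hat\ell=\tilde H\hat q+z\psi,
\]
\[
 \On=\{|q|\le\delta\},\qquad\Of=\{|q|>\delta\}.
\]
If $c\in\Rm$, then on $\On$ we define
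$\nabla\mu=H(c)\nabla c+z\otimes\nabla\phi+\nabla\Phi$ and
$\xi=\nabla\mu-\nabla\tilde\mu$.

\begin{lemma}\label{lem:linear}
With constants depending also on $\delta$, we have
\begin{equation}\label{eq:E}
 |q|^2\le C(1+S)E\quad\text{in }\Omega,\qquad
 1+S\le C\min\{|q|,E\}\quad\text{in }\Of .
\end{equation}
In particular, $\|q\|_1^2+\|q-\hat q\|_1\le C\int_\Omega E\dx$. If
$c\in\Rm$ and $\D(c)<\infty$, then $\hat q,\hat\ell\in H^1$ and
\begin{align}
 |\nabla\hat q|&\le C(|\xi|+\sqrt E),&
 |\nabla\hat\ell-\xi|&\le C\sqrt E\,(|\xi|+\sqrt E)&&\text{in }\On,
 \label{eq:near}\\
 |\nabla\hat q|&\le C(|A|+\sqrt E),&
 |\nabla\hat\ell|+|J|&\le C\sqrt E\,(|A|+\sqrt E)&&\text{in }\Of .
 \label{eq:far}
\end{align}
Moreover, for $w\in V$,
\begin{equation}\label{eq:transport}
 \int_\Omega|q|\,|w|\dx\le C\Bigl([1+S]\int_\Omega E\dx\Bigr)^{1/2}\|\nabla w\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ and $F\ge0$ give
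the first bound in \eqref{eq:E}. On $\Of$ we have
$1+S\le C(1+|q|)\le C|q|$, and the second bound follows from the first.
The first bound and \eqref{eq:form} also give \eqref{eq:transport}.

On $\On$ the concentrations stay in a compact subset of $(0,\infty)^N$.
There $\nabla\hat q=\nabla q$, $|q|+|\nabla\psi|\le C\sqrt E$, and
\[
 \xi=H(c)\nabla q+(H(c)-\tilde H)\nabla\tilde c+z\otimes\nabla\psi .
\]
This bounds $\nabla q$. Row by row,
\[
 \xi_i-\nabla\hat\ell_i
 =\Bigl(\frac1{c_i}-\frac1{\tilde c_i}\Bigr)\nabla q_i
 +\Bigl(\frac1{c_i}-\frac1{\tilde c_i}+\frac{q_i}{\tilde c_i^2}\Bigr)\nabla\tilde c_i
 =O\bigl(|q||\nabla q|+|q|^2\bigr),
\]
which proves \eqref{eq:near}.

On $\Of$, the gradient $\nabla\hat q$ vanishes unless $|q|\le2\delta$. By
\eqref{eq:grad}, therefore,
$|\nabla\hat q|+|\nabla\hat\ell|\le C(1+|A|+|\nabla\psi|)$. Together with
$|J|\le C\sqrt S|A|$ and $1+S\le CE$, this proves \eqref{eq:far}.
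\end{proof}

Take $\tilde c=c_*$. Then $\xi=\nabla\mu$ and $|\xi|\le C|A|$ on $\On$,
and on that set
\[
 J+M_*\nabla\hat\ell=(M_*-M(c))\xi+M_*(\nabla\hat\ell-\xi).
\]
Lemma~\ref{lem:linear} therefore yields
\begin{equation}\label{eq:fluxlin}
 |\nabla\hat q|^2+|J+M_*\nabla\hat\ell|\le C(|A|^2+E)
 \qquad\text{almost everywhere in }\Omega .
\end{equation}

\subsection{A sharp entropy-dissipation inequality}

Write $\Hrel(c)=\Hrel(c,0)$, which equals $\int_\Omega E\dx$ by
\eqref{eq:Hstar}. The first inequality below is a quantitative form of
the small-sublevel limit in \cite{HKLL}. We prove it by testing the
dissipation with a linearized transport field, in the spirit of the HWI
inequality \cite{OV}. The second follows by the compactness argument of
\cite{HKLL,HKL}, which Lemma~\ref{lem:compact} now makes available.

\begin{lemma}\label{lem:eed}
There is $C$ such that every $c\in\Rm$ satisfies
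\begin{equation}\label{eq:sharp}
 \D(c)\ge2\lambda_*\Hrel(c)-C\,\Hrel(c)^{3/2}.
\end{equation}
For each $R$ there is $\gamma_R>0$ such that $\D(c)\ge\gamma_R\Hrel(c)$
whenever $\Hrel(c)\le R$.
\end{lemma}

\begin{proof}
For \eqref{eq:sharp} we may assume $\varepsilon^2:=\Hrel(c)\le1$ and
$\D(c)\le2\lambda_*\varepsilon^2$. Otherwise the inequality is trivial
once $C\ge2\lambda_*$.

\emph{Step 1. Reduction to the quadratic energy.}
Lemma~\ref{lem:compact} gives $\|1+P\|_3\le C$. By \eqref{eq:E} and
\eqref{eq:fluxlin}, the functions $\hat q$ and $\min\{|q|,\delta\}$ have
$H^1$ norm at most $C\varepsilon$. The Sobolev inequality gives
\[
 \|\hat q\|_6\le C\varepsilon,\qquad|\Of|\le C\varepsilon^6 .
\]
By H\"older's inequality,
\[
 \|q-\hat q\|_{6/5}+\int_{\Of}(1+P)^{3/2}\dx\le C|\Of|^{1/2}\le C\varepsilon^3 .
\]
Let $p$ be $\hat q$ minus its mean. Since $\bar q=0$, that mean is
$O(\varepsilon^3)$. Also
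$\|\psi-\NN(z\cdot p)\|_{H^1}\le C\|q-\hat q\|_{6/5}\le C\varepsilon^3$.
By Taylor's formula, the difference
\[
 h(c)-h(c_*)-\nabla h(c_*)\cdot q-\tfrac12\hat q\cdot H_*\hat q
\]
is $O(|\hat q|^3)$ on $\On$. It is $O((1+P)^{3/2})$ on $\Of$. Altogether,
\begin{equation}\label{eq:quad}
 2\Hrel(c)=\QQ(p)+O(\varepsilon^3),\qquad
 (\hat\ell,p)=\QQ(p)+O(\varepsilon^3).
\end{equation}

\emph{Step 2. The test field.}
Let $\eta=\eta_p$. It solves the componentwise Neumann problem
$-\Delta\eta=M_*^{-1}\bigl(p+\sum_l\partial_lM_*\,\partial_l\eta\bigr)$.
The $H^2$ estimate followed by the $W^{2,6}$ estimate gives
$\|\nabla\eta\|_\infty\le C\|p\|_6\le C\varepsilon$. Expanding
$|A-\lambda_*K^{-1/2}Q^{1/2}\nabla\eta|^2\ge0$, we obtain
\[
 \D(c)\ge-2\lambda_*(J,\nabla\eta)-\lambda_*^2(M(c)\nabla\eta,\nabla\eta).
\]
By \eqref{eq:fluxlin},
\[
 -(J,\nabla\eta)=(M_*\nabla\hat\ell,\nabla\eta)+O(\varepsilon^3)
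 =(\hat\ell,p)+O(\varepsilon^3).
\]
Since $|M(c)|\le CS$, \eqref{eq:E} shows that $|M(c)-M_*|\le C|q|$
everywhere. Thus $\|M(c)-M_*\|_1\le C\varepsilon$. Using \eqref{eq:gap}
and \eqref{eq:quad}, we conclude that
\[
 \D(c)\ge2\lambda_*\QQ(p)-\lambda_*^2(M_*\nabla\eta,\nabla\eta)-C\varepsilon^3
 \ge\lambda_*\QQ(p)-C\varepsilon^3\ge2\lambda_*\Hrel(c)-C\varepsilon^3 .
\]

\emph{Step 3. Bounded energy levels.}
Suppose the second assertion fails. By \eqref{eq:sharp}, there are then
$h_0>0$ and $c_n\in\Rm$ with $h_0\le\Hrel(c_n)\le R$ and $\D(c_n)\to0$.
By Lemma~\ref{lem:compact}, a subsequence converges in $L^2$ to some
$c\in\Rm$ with $\Hrel(c)\ge h_0$. Lemma~\ref{lem:closure}, applied to
time-independent functions, gives $\D(c)=0$.

Now \eqref{eq:grad} shows that $\nabla\log(1+S)\in L^6$. So $S$ is
bounded, and $c\in W^{1,6}\subset C(\overline\Omega)$. The equation $G=0$
says that $c_i\exp((Fc)_i+z_i\phi+\Phi_i)$ is constant. Hence $c$ is
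positive and $\mu$ is constant. Then \eqref{eq:subgrad} with $b=c_*$
gives $\Hrel(c)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Put $y(t)=\Hrel(c(t),u(t))$. By \eqref{eq:Hstar} and
Lemma~\ref{lem:linear}, $y$ controls the norms listed in the theorem.

\emph{Step 1. The upper bound.}
Suppose that $\D(c)+\nu\|\nabla u\|_2^2\ge\gamma(t)y(t)$ almost
everywhere, for some continuous $\gamma$. By \eqref{eq:energy}, the
function $y(t)+\int_0^t\gamma y\dr$ agrees almost everywhere with a
nonincreasing function bounded by $y(0)$. Thus $y'\le-\gamma y$ in
distributions, and
\begin{equation}\label{eq:gronwall}
 y(t)\le y(0)\exp\Bigl(-\int_0^t\gamma\dr\Bigr)
\end{equation}
for almost every $t$. This extends to every $t$, since $y(t)\le y(s)$ for
almost every $s<t$.

We have $\|\nabla u\|_2^2\ge\lambda_{\rm St}\|u\|_2^2$. The second part
of Lemma~\ref{lem:eed} therefore allows the constant choice
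$\gamma=\gamma_0:=\min\{\gamma_R,2\kappa\}$, and
$y(t)\le Re^{-\gamma_0t}$. Then \eqref{eq:sharp} allows the choice
$\gamma(t)=2\kappa-C\sqrt R\,e^{-\gamma_0t/2}$. With it,
\eqref{eq:gronwall} gives \eqref{eq:decay}.

\emph{Step 2. The slowest mode.}
Let $\Phi=0$ and $y(0)\le1$. We define a function $a(t)$ such that
\begin{equation}\label{eq:mode}
 a^2\le Cy,\qquad
 |a'+\kappa a|\le C\bigl(y+\D(c)+\|\nabla u\|_2^2\bigr).
\end{equation}

If $\kappa=\lambda_*$, let $\eta$ be the product of a Neumann
eigenfunction for $\lambda_1$ and an eigenvector of
$(\lambda_1H_*+z\otimes z)M_*$ for $\lambda_*$. Normalize $\|\eta\|_2=1$
and set $a=(q,\eta)$, where $q=c-m$. Since $u$ is solenoidal,
$a'=(q\otimes u+J,\nabla\eta)$. By \eqref{eq:transport} and
\eqref{eq:kato},
\[
 |(q\otimes u,\nabla\eta)|\le\|\nabla u\|_2^2+Cy\,(1+\D(c)^{1/2})
 \le C\bigl(y+\D(c)+\|\nabla u\|_2^2\bigr).
\]
By \eqref{eq:fluxlin} and $\|q-\hat q\|_1\le Cy$,
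\[
 (J,\nabla\eta)=-\lambda_1(H_*q+z\psi,M_*\eta)+O(y+\D(c))
 =-\lambda_*a+O(y+\D(c)).
\]
In the last step we used
$\lambda_1(\psi,z\cdot M_*\eta)=(z\cdot q,z\cdot M_*\eta)$. This proves
\eqref{eq:mode}.

If $\kappa=\nu\lambda_{\rm St}<\lambda_*$, let $v$ be a normalized first
Stokes eigenfunction and set $a=(u,v)$. Then
$a'+\kappa a=(u\otimes u-\nabla\phi\otimes\nabla\phi,\nabla v)=O(y)$, and
\eqref{eq:mode} holds again.

\emph{Step 3. The lower bound.}
By \eqref{eq:energy} and \eqref{eq:decay},
$\int_s^\infty(\D(c)+\nu\|\nabla u\|_2^2)\dt\le Cy(0)e^{-2\kappa s}$ for
all $s\ge0$. Hence \eqref{eq:mode} gives
$|e^{\kappa t}a(t)-a(0)|\le Cy(0)$. Take
$(c_0,u_0)=(m+\varepsilon\eta,0)$ in the first case and
$(m,\varepsilon v)$ in the second. Then $a(0)=\varepsilon$ and
$y(0)\le C\varepsilon^2$. For small $\varepsilon>0$ it follows that
$a(t)\ge\frac12\varepsilon e^{-\kappa t}$, and so
$y(t)\ge C^{-1}y(0)e^{-2\kappa t}$.
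\end{proof}

\section{Weak--strong uniqueness}\label{sec:wsu}

We use the relative energy method. For bounded solutions of
Maxwell--Stefan and related cross-diffusion systems it was developed in
\cite{HJT,GHJ}. Here the weak solution may be unbounded.
Lemma~\ref{lem:linear} controls the diffusive terms, and the potential
estimate controls the transport.

\begin{proof}[Proof of Theorem~\ref{thm:wsu}]
We apply Lemma~\ref{lem:linear} at each time, with one $\delta$ for the
whole interval. Constants may depend on the strong solution. Put
$w=u-\tilde u$, $\ell=\tilde Hq+z\psi$ and
$y(t)=\Hrel(c,u\,|\,\tilde c,\tilde u)(t)$.

\emph{Step 1. The relative energy inequality.}
We have
\[
 y=\E(c,u)-\E(\tilde c,\tilde u)-(\tilde\mu,q)-(\tilde u,w),\qquad
 \frac{\mathrm d}{\mathrm dt}\E(\tilde c,\tilde u)
 =(\tilde\mu,\partial_t\tilde c)+(\tilde u,\partial_t\tilde u).
\]
The function $\tilde\mu$ belongs to $C^1(\overline{\Omega_T})^N$, so it
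is admissible in \eqref{eq:weakions}. We also test \eqref{eq:weakns} with
$\tilde u$ and use \eqref{eq:energy} with $s=0$. The result is
$y(t)\le y(0)+\int_0^tI\dr$, where
\begin{align*}
 I={}&-\D(c)-\nu\|\nabla u\|_2^2-(\partial_t\tilde\mu,q)
      -(c\otimes u+J,\nabla\tilde\mu)\\
     &-(\partial_t\tilde u,w)-(u\otimes u-\nu\nabla u,\nabla\tilde u)-(f,\tilde u).
\end{align*}
By symmetry of $\tilde H$ and $\NN$,
$(\partial_t\tilde\mu,q)=(\partial_t\tilde c,\ell)$. We insert the
momentum equation for $\tilde u$, tested with $w$. This gives
$I=I_1+I_2+I_3$ with
\begin{align*}
 I_1&=-\nu\|\nabla w\|_2^2-(w\otimes w,\nabla\tilde u),\\
 I_2&=(\tilde u\cdot\nabla\tilde c,\ell)-(c\otimes u,\nabla\tilde\mu)
      -(\tilde f,w)-(f,\tilde u),\\
 I_3&=-\D(c)-(J,\nabla\tilde\mu)
      -(\partial_t\tilde c+\tilde u\cdot\nabla\tilde c,\ell).
\end{align*}
Clearly $I_1\le-\nu\|\nabla w\|_2^2+Cy$.

\emph{Step 2. Transport and electric force.}
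Write $c\otimes u=\tilde c\otimes u+q\otimes\tilde u+q\otimes w$. Since
$\sum_i\tilde c_i\nabla\tilde\mu_i=\nabla\tilde P-\tilde f$, we have
$(\tilde c\otimes u,\nabla\tilde\mu)=-(\tilde f,u)$. Next,
$\nabla\tilde\mu=\tilde H\nabla\tilde c+z\otimes\nabla\tilde\phi+\nabla\Phi$.
The terms containing $\tilde H$ cancel in the following difference, and
one integration by parts gives
\[
 (\tilde u\cdot\nabla\tilde c,\ell)-(q\otimes\tilde u,\nabla\tilde\mu)
 =-\Bigl(\tilde\rho\nabla\psi+(z\cdot q)\nabla\tilde\phi
   +\sum_iq_i\nabla\Phi_i,\ \tilde u\Bigr).
\]
The field paired with $\tilde u$ on the right is
$\tilde f-f-(z\cdot q)\nabla\psi$. Since $-\Delta\psi=z\cdot q$, we
obtain
\[
 I_2=\bigl((z\cdot q)\nabla\psi,\tilde u\bigr)-(q\otimes w,\nabla\tilde\mu)
 =(\nabla\psi\otimes\nabla\psi,\nabla\tilde u)-(q\otimes w,\nabla\tilde\mu).
\]
By \eqref{eq:transport}, $I_2\le\nu\|\nabla w\|_2^2+C[1+S]\,y$.

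\emph{Step 3. Diffusion.}
We have $\|\ell-\hat\ell\|_1\le Cy$, and
$\partial_t\tilde c+\tilde u\cdot\nabla\tilde c$ is bounded. Replace
$\ell$ by $\hat\ell$ in $I_3$, and test the equation for $\tilde c$ with
$\hat\ell\in H^1$. Then
\[
 I_3\le Cy+\int_\Omega
 \bigl(-|A|^2-J:\nabla\tilde\mu-\tilde J:\nabla\hat\ell\bigr)\dx .
\]
On $\Of$, \eqref{eq:far} bounds the integrand by
$-|A|^2+C\sqrt E(|A|+\sqrt E)\le CE$. On $\On$ the integrand equals
\[
 -M(c)\xi:\xi-(M(c)-\tilde M)\nabla\tilde\mu:\xi
 +\tilde M\nabla\tilde\mu:(\nabla\hat\ell-\xi).
\]
There $M(c)$ is uniformly positive definite and
$|M(c)-\tilde M|\le C\sqrt E$. By \eqref{eq:near}, the integrand is at
most $-C^{-1}|\xi|^2+C\sqrt E(|\xi|+\sqrt E)\le CE$. Hence $I_3\le Cy$.

Combining the three steps, we find
$y(t)\le y(0)+C\int_0^t[1+S]\,y\dr$. By \eqref{eq:kato} and
\eqref{eq:energy}, $[1+S]$ is bounded in $L^2(0,T)$ in terms of $T$ and
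the initial energy. Gronwall's lemma completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

The total force balance of the ions supplies the compactness that was
previously drawn from the steric energy. This yields global weak
solutions, exponential convergence and weak--strong uniqueness for
multicomponent electrolytes with drag, throughout the parabolic range of
steric matrices.

Several questions are not settled here. We do not prove regularity or
uniqueness of weak solutions for large data, even in two dimensions. The
rate $\kappa$ is shown to be optimal for the total energy when $\Phi=0$.
Separate rates for the ions and the solvent, and the optimal rate for
$\Phi\ne0$, are left open. Finally, the sign of the boundary term in
Lemma~\ref{lem:morawetz} uses the Neumann condition on $\phi$, so a
prescribed boundary voltage would require a different multiplier.

\end{document}
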